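# Almost sure lilypad asymptotics and a two cities theorem for branching random walk in Pareto environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a branching random walk on $\mathbb Z^d$ with i.i.d. Pareto branching rates. Ortgiese and Roberts proved that a system of growing lilypads describes this process to leading order, in probability. We construct a refined lilypad model and show that, after one random shift of time, it almost surely gives the logarithm of the number of particles at every site and every large time with only a polylogarithmic error. The error in the unrescaled hitting times tends to zero. We deduce a shape theorem with polylogarithmic fluctuations, an almost sure version of the original approximation, and a two cities theorem: at all large times, nearly all particles occupy at most two sites.

## 1. Introduction and main results

### 1.1. Introduction

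The following particle system goes back to Gärtner and Molchanov [GM90]. Each site $z\in\mathbb Z^d$ carries a potential $\xi(z)$. A particle at $z$ jumps to each neighbour at rate $1$ and splits in two at rate $\xi(z)$, independently of the other particles. Initially there is one particle, at the origin. We take the potential to be i.i.d. with
$$\mathrm{Prob}(\xi(z)>x)=x^{-\alpha}\quad (x\ge1),\qquad \alpha>d,$$
and we put $\beta=d/\alpha$ and $q=d/(\alpha-d)$. Let $N(z,t)$ be the number of particles at $z$ at time $t$, let $N(t)$ be their total number, and let $H(z)$ be the first time that $z$ is occupied.

Given $\xi$, the mean of $N(z,t)$ solves the parabolic Anderson model (PAM). König, Lacoin, Mörters and Sidorova [KLMS09] showed that this mean is almost surely concentrated on two sites at all large times.

The particles themselves behave quite differently from their mean. Ortgiese and Roberts [OR16, Theorem 1.1] approximated $\log_+N$ and $H$ by a first passage percolation model, which they called the lilypad model. Their approximation holds in probability. On the time scale $T$, its errors are $o(T^{q+1}\log^{-q}T)$ for $\log_+N$ and $o(T)$ for $H$, and their proofs improve these by a small power of $\log T$. They later obtained a scaling limit [OR18] and one-point localization in probability [OR17]. Almost sure behaviour, and in particular the analogue of the two cities theorem, was left open in [OR16, Section 1.3] and [OR17, Section 1.2].

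In this article we prove an almost sure approximation in which the two errors are $\log^CT$ and $o(1)$, and we use it to settle the two cities question.

### 1.2. Main result

We write $P^\xi$ for the law of the particles given $\xi$, and $\mathbb P$ for the joint law of particles and environment. Further, $|\cdot|$ is the $\ell^1$ norm, $\Delta f(z)=\sum_{x\sim z}(f(x)-f(z))$, and $\log_+x=\log(x\vee1)$.

To each site $y$ we attach an environment in which $y$ is the only high peak. Let $\kappa=(32d)^4$ and $v(y)=\xi(y)\vee\kappa$, and set
$$\xi_y(y)=v(y),\qquad \xi_y(x)=\xi(x)\wedge\frac{v(y)}4\quad (x\neq y).$$
Let $\lambda(y)$ be the principal eigenvalue of $\Delta+\xi_y$ on $\ell^2(\mathbb Z^d)$, and let $\varphi_y>0$ be the corresponding eigenfunction with $\varphi_y(y)=1$. Both are constructed in Section 2. Define
$$c(y,z)=-\log\varphi_y(z),\qquad w(y,z)=\frac{c(y,z)}{\lambda(y)}.$$
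We regard $w(y,z)$ as the time that a lilypad launched at $y$ needs to reach $z$. A *chain* is a finite sequence of sites $y_0,\dots,y_n$, and its *passage time* is $\sum_i w(y_{i-1},y_i)$. The *refined lilypad model* is
$$h(z)=\inf\{\text{passage times of chains from }0\text{ to }z\},$$
$$m(z,t)=\sup_{y\in\mathbb Z^d}\big\{\lambda(y)(t-h(y))-c(y,z)\big\}\vee0 .$$
It depends only on $\xi$ and contains no scaling parameter.

**Theorem 1.1 (Approximation by the refined lilypad model).** *There are a constant $C=C(d,\alpha)$ and a real random variable $\Theta$ such that, $\mathbb P$-almost surely,*
$$\sup_{z\in\mathbb Z^d}\big|\log_+N(z,t)-m(z,t-\Theta)\big|\le\log^Ct\qquad\text{for all large }t,$$
*and*
$$|H(z)-h(z)-\Theta|\le|z|^{-d/\alpha}\log^C|z|\qquad\text{for all but finitely many }z.$$
*For almost every $\xi$, the law of $\Theta$ under $P^\xi$ has a density.*

**Remarks.** (1) *The shift is necessary.* Since $\Theta$ is not constant under $P^\xi$, no function of the environment alone approximates $H(z)$ with error $o(1)$.

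(2) *The first error cannot be $o(1)$.* Indeed, $m$ is continuous in $t$, while $\log_+N$ makes jumps of size $\log2$ at arbitrarily late times. We do not optimize $C$.

### 1.3. Applications of the refined lilypad model

The region visited by time $t$ has radius $t^{q+1+o(1)}$. Our first application locates it to within a polylogarithmic distance. Let $d_H$ denote the Hausdorff distance.

**Theorem 1.2.** *Let $S(t)$ be either $\{z:H(z)\le t\}$ or $\{z:N(z,t)>0\}$. There is $C=C(d,\alpha)$ such that, $\mathbb P$-almost surely, for all large $t$,*
$$d_H\big(S(t),\{z:h(z)\le t-\Theta\}\big)\le\log^Ct .$$

Call $z$ a *summit* at time $t$ if $m(z,t)>m(x,t)$ for all $x\sim z$. Let $\mathcal C(t)$ consist of the two summits with the largest values of $m(\cdot,t)$. Ties are broken lexicographically, and if there are fewer than two summits we take all of them. The set $\mathcal C(t)$ is determined by the environment.

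**Theorem 1.3 (Two cities).** *There is $C=C(d,\alpha)$ such that, $\mathbb P$-almost surely, for all large $t$,*
$$\frac1{N(t)}\sum_{z\in\mathcal C(t)}N(z,t)\ \ge\ 1-t^{-q}\log^Ct .$$
*One site does not suffice: almost surely $\liminf_{t\to\infty}\max_zN(z,t)/N(t)=1/2$.*

### 1.4. The original lilypad model revisited

Let $a(T)=(T/\log T)^q$ and $r(T)=(T/\log T)^{q+1}$. In unrescaled coordinates, the model of [OR16] has passage times
$$w^T(y,z)=\frac{q|z-y|\log T}{\xi(y)}.$$
Let $h^T$ be the corresponding first passage time from $0$, and let
$$m^T(z,t)=\sup_y\ \xi(y)\big(t-h^T(y)-w^T(y,z)\big)_+ .$$
Theorem 1.1 of [OR16] says that the two left-hand sides below tend to $0$ in probability.

**Theorem 1.4.** *Fix $t_\infty,R_0,\varepsilon>0$. Then $\mathbb P$-almost surely, for all large $T$,*
$$\sup_{t\le t_\infty T}\ \sup_{z\in\mathbb Z^d}\frac{|\log_+N(z,t)-m^T(z,t)|}{a(T)T}\le(\log T)^{-1+1/\alpha+\varepsilon},$$
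$$\sup_{|z|\le R_0r(T)}\frac{|H(z)-h^T(z)|}{T}\le(\log T)^{-1+\varepsilon}.$$

Since $\alpha>1$, both convergences in [OR16, Theorem 1.1] therefore hold almost surely.

### 1.5. Related work

The lilypad picture is due to [OR16]. We also borrow two devices from that article: for upper bounds we order the peaks by height and forbid early arrivals, and for lower bounds we wait until a site holds many particles. A second moment estimate at a single peak appears in [OR17]. Lemma 2.3 gives one that remains valid up to the edge of the lilypad.

Principal eigenfunctions and their probabilistic representation are standard tools for the PAM; see [GKM07, KLMS09]. Proving a two cities theorem by separating the best site from the third best is the strategy of [KLMS09]. A single lilypad resembles a catalytic branching random walk, whose spread was analysed by Carmona and Hu [CH14] and Bulinskaya [B18]. The functional that defines our stopping time $\sigma$ is the usual additive martingale of such a process, without its normalization. The subadditivity used in Lemma 2.2 is familiar from random walks in nonnegative potentials [Z98].

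### 1.6. Heuristics

Suppose that a high peak $y$ starts to breed at time $s$. At time $t$ we should then see about $e^{\lambda(y)(t-s)}\varphi_y(z)$ particles at $z$. This number reaches $1$ when $t-s=w(y,z)$. Miscounting the particles by a factor $e^x$ shifts that time by only $x/\lambda(y)$. Errors made at high peaks are therefore tiny, and only the beginning of the process produces a delay of order one.

The difficulty is that the early fluctuations might produce different delays in different directions. We exclude this using *gates*: peaks that are so much higher than their surroundings that their lilypad overtakes everything that came before. Once a gate has been passed, the earlier history matters only through one number, the time at which the gate began to breed. Every large scale has a gate within a polylogarithmic factor below it, and only polylogarithmically many peaks matter between the two scales. The delays measured at successive gates converge, and their limit is $\Theta$.

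### 1.7. Organization of the paper

Section 2 treats a single peak. In Section 3 we construct gates and reduce the lilypad model to a small set of peaks. Sections 4 and 5 contain the upper and lower bounds on the number of particles. Theorems 1.1, 1.2 and 1.3 are proved in Section 6, and Theorem 1.4 in Section 7.

### 1.8. Frequently used notation and terminology

Let $B(r)=\{x\in\mathbb Z^d:|x|\le r\}$ and $\bar\xi(r)=\max_{B(r)}\xi$. Constants $C$ depend only on $d$ and $\alpha$ and may change from line to line. The filtration of the particle system is $(\mathcal F_t)$. The system does not explode, because $E^\xi N(t)<\infty$ almost surely [GM90].

Under $P_x$, let $X$ be a random walk with generator $\Delta$ started at $x$, and let $H^*(y)$ be its hitting time of $y$. We use the standard moment formulae for branching rates $\zeta$ (see [HR17]):

- *Many-to-one.* The expected number of ancestral lines with a given property is the expectation of $\exp(\int\zeta(X(u))\,du)$ on the event that $X$ has that property.
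- *Many-to-two.* Ordered pairs of distinct particles are counted by integrating over the time and place at which their lines split, with intensity $2\zeta$.

We need one estimate from [OR16], namely Lemma 5.3 there with $\phi=2$. There is $c_0>0$ such that, for almost every $\xi$ and all $R>e$,
$$P^\xi\big(\exists z:\ |z|<\log^2R,\ N(z,5\log^4R)<e^{c_0\log^2R}\big)\le Ce^{-c_0\log^2R}.\tag{1.1}$$

## 2. Simple estimates for a single peak

The results of this section hold in every environment. Fix $y$ and write $v=v(y)$. For $\theta>v/4$ let
$$f^y_\theta(z)=E_z\Big[\exp\int_0^{H^*(y)}\big(\xi_y(X(u))-\theta\big)\,du\Big],$$
where the exponential vanishes if $H^*(y)=\infty$. The walk needs at least $|z-y|$ jumps to reach $y$, so
$$f^y_\theta(z)\le\Big(\frac{2d}{2d+\theta-v/4}\Big)^{|z-y|}.\tag{2.1}$$

Conditioning on the first jump gives $(\Delta+\xi_y)f^y_\theta=\theta f^y_\theta$ away from $y$. At $y$ this equation reads $\theta+2d-v=\sum_{x\sim y}f^y_\theta(x)$. As $\theta$ runs through $[v-2d,v]$, the left side increases from $0$ to $2d$, while the right side is continuous with values in $(0,2d)$. Hence there is a solution $\theta$. The resulting eigenfunction is positive and square summable, so it is the principal one. Writing $\lambda=\lambda(y)$ and $\varphi=\varphi_y$, we have shown that
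$$\lambda\in[v-2d,v],\qquad\varphi=f^y_\lambda .$$

**Lemma 2.1.**

(i) *We have $\varphi\le1$, $\sum_z\varphi(z)\le2$, and $\sum_{x\sim z}\varphi(x)\le2v\varphi(z)$ for every $z$.*

(ii) *We have $|z-y|\log\frac v{3d}\le c(y,z)\le|z-y|\log(2v)$. In particular,*
$$\frac{|z-y|}{v}\le\frac{\log v}{2v}|z-y|\le w(y,z)\le\frac{2\log v}v|z-y|.\tag{2.2}$$

(iii) *Every $z\ne y$ has a neighbour $x$ with $c(y,x)\le c(y,z)-1$.*

(iv) *For $z\ne y$, $f^y_{\lambda/2}(z)\le\frac12\varphi(z)^{3/4}$.*

*Proof.* Put $n=|z-y|$. By (2.1), $\varphi(z)\le(3d/v)^n$, and at most $(2d)^n$ sites lie at distance $n$ from $y$. The eigenvalue equation reads
$$\sum_{x\sim z}\varphi(x)=(\lambda+2d-\xi_y(z))\varphi(z).$$
The bracket is at most $2v$, and for $z\ne y$ it is at least $3v/4\ge2de$. This gives (i)–(iii). Finally, (2.1) and (ii) give
$$f^y_{\lambda/2}(z)\varphi(z)^{-3/4}\le(8d/v)^n(2v)^{3n/4}\le(16dv^{-1/4})^n\le\tfrac12 .\qquad\square$$

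Next we check that a chain gains nothing by visiting a lower site.

**Lemma 2.2.** *If $v(x)\le v(y)-2d$, then $\lambda(x)\le\lambda(y)$ and $w(y,z)\le w(y,x)+w(x,z)$ for all $z$.*

*Proof.* The first claim holds because $\lambda(x)\le v(x)\le v(y)-2d\le\lambda(y)$. For the second we may assume $z\ne x$.

The function $\xi\wedge(v(y)/4)-\lambda(y)$ is negative everywhere, and it is at least $\xi_x-\lambda(y)$ away from $x$. Also, $H^*(y)$ is no later than the first visit to $y$ after $H^*(x)$. The strong Markov property therefore gives
$$\varphi_y(z)\ge f^x_{\lambda(y)}(z)\,\varphi_y(x).$$

The function $D(\theta)=-\log f^x_\theta(z)$ is concave by Hölder's inequality, and $D(\lambda(x)/2)\ge D(\lambda(x))/2$ by Lemma 2.1(iv). Its slope to the right of $\lambda(x)$ is thus at most $D(\lambda(x))/\lambda(x)=w(x,z)$. Hence $D(\lambda(y))\le\lambda(y)w(x,z)$, and so $c(y,z)\le c(y,x)+\lambda(y)w(x,z)$. $\square$

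Now consider the branching random walk with rates $\xi_y$, started from one particle at $x$. Let $N^*(z,s)$ count the particles at $z$ at time $s$ whose ancestral line has visited $y$. Write $p^*_s(x,z)$ for its mean.

**Lemma 2.3.** *Put $\mu=e^{\lambda s}\varphi(z)$. Then $p_s^*(x,z)\le\varphi(x)\mu$. If $\lambda s\ge c(y,x)\vee c(y,z)$, then also*
$$p_s^*(x,z)\ge\tfrac18\varphi(x)\mu\qquad\text{and}\qquad E[N^*(z,s)^2]\le25\varphi(x)\mu^2 .$$

*Proof.* Let $p_s$ be the symmetric kernel of $e^{s(\Delta+\xi_y)}$. Since $p_s\varphi=e^{\lambda s}\varphi$, we have $p_s(y,y)\le e^{\lambda s}$. By the spectral theorem, $p_s(y,y)\ge e^{\lambda s}/\|\varphi\|_2^2\ge e^{\lambda s}/2$.

Define probability measures on $[0,\infty)$ by
$$\nu_x(du)=\varphi(x)^{-1}E_x\big[e^{\int_0^u(\xi_y(X)-\lambda)};\,H^*(y)\in du\big].$$
Decompose at the first visit to $y$, use symmetry, and decompose once more. This gives
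$$p^*_s(x,z)=\varphi(x)\mu\iint_{u+u'\le s}e^{-\lambda(s-u-u')}p_{s-u-u'}(y,y)\,\nu_x(du)\,\nu_z(du'),$$
and the upper bound on $p^*$ follows. If $x\ne y$ and $\lambda s\ge c(y,x)$, then Lemma 2.1(iv) gives
$$\nu_x(s/2,\infty)\le e^{-\lambda s/4}f^y_{\lambda/2}(x)/\varphi(x)\le\tfrac12 .$$
The same holds for $z$, and $\nu_y=\delta_0$. The lower bound follows.

For the second moment put $p^\circ=p-p^*$. Distinguishing whether the common ancestor visited $y$, the many-to-two formula gives
$$\begin{aligned}E[N^*(N^*-1)]&=2\int_0^s\sum_{x'}\xi_y(x')\big[p^*_{s-r}(x,x')p_r(x',z)^2+p^\circ_{s-r}(x,x')p^*_r(x',z)^2\big]dr\\&\le4v\int_0^s\sum_{x'}\big[p_{s-r}(x,x')p^*_r(x',z)^2+p^*_{s-r}(x,x')p^\circ_r(x',z)^2\big]dr .\end{aligned}$$
By the upper bound on $p^*$ and $\varphi^2\le\varphi$, the first term in the last bracket sums to at most $e^{\lambda(s+r)}\varphi(x)\varphi(z)^2$.

For the second term, use $\varphi(x')\le(2v)^{|x'-z|}\varphi(z)$ and $p_r^\circ(x',z)\le e^{vr/4}P_z(X(r)=x')$. Its sum is then at most
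$$\varphi(x)\mu\, e^{(v/2-\lambda)r}\Big(E_z\big[(2v)^{|X(r)-z|/2}\big]\Big)^2\le\varphi(x)\mu\, e^{(v/2-\lambda+4d(\sqrt{2v}-1))r}\le\varphi(x)\mu e^{-vr/4}.$$
Thus $E[N^*(N^*-1)]\le\varphi(x)(8\mu^2+16\mu)$. The claim follows because $\mu\ge1$. $\square$

We also need a crude speed limit. Apply the many-to-one formula to lines stopped on leaving $B(r)$, and note that such a line has made at least $r$ jumps. For integers $r\ge1$ this gives
$$P^\xi(\text{some particle leaves }B(r)\text{ by time }t)\le e^{\bar\xi(r)t}\Big(\frac{2det}r\Big)^r.\tag{2.3}$$

## 3. First properties of the refined lilypad model

### 3.1. Gates

Let $x_i$ maximize $\xi$ on $B(2^i)$, and put $V_j=1+\sum_{i=0}^j2^i/\bar\xi(2^i)$. For $z\in B(2^{j+1})$, consider the chain $0,x_0,\dots,x_j,z$. Along it,
$$\sum_i\frac{|y_i-y_{i-1}|}{\xi(y_{i-1})}\le3V_j\qquad\text{and}\qquad\sum_iw(y_{i-1},y_i)\le6V_j\log(\kappa\vee\bar\xi(2^j)).\tag{3.1}$$

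**Lemma 3.1.** *Almost surely, for all large $j$, we have $\bar\xi(2^j)\le j2^{j\beta}$ and $V_j\le C2^{j(1-\beta)}\log j$.*

*Proof.* The events $\{\bar\xi(2^j)>j2^{j\beta}\}$ and $\{\bar\xi(2^j)<2^{j\beta}/\log j\}$ have probabilities at most $Cj^{-\alpha}$ and $\exp(-(\log j)^\alpha/C)$. Both are summable because $\alpha>1$. Apply the Borel–Cantelli lemma and sum the terms of $V_j$. $\square$

Let $A\ge1$ be a constant, to be chosen in the next proof. Put
$$A'=3+30A(A+2d),\qquad K=4A',$$
and let $L$ be the smallest power of two with $L\ge200KA$. For $\rho=2^j$ and $b=\rho^\beta$, a site $g$ is a *gate at scale $\rho$* if

- $V_j\le A\rho/b$;
- $\rho<|g|\le2\rho$ and $Kb\le\xi(g)\le2Kb$;
- $\xi(x)\le Ab$ for all $x\in B(L\rho)\setminus\{g\}$.

**Lemma 3.2.** *There are constants $A$ and $C_1$ such that almost surely, for all large $k$, there is a gate at some scale $\rho\in[2^kk^{-C_1},\,2^kk^{-7(q+1)}]$.*

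*Proof.* We use a Foster–Lyapunov argument. Let $\mathcal G_j$ be generated by the potential in $B(2^j)$, and put
$$U_j=2^{-j(1-\beta)}V_j+2^{-j\beta}\bar\xi(2^j).$$
The maximum $M$ of $\xi$ on $B(2^{j+1})\setminus B(2^j)$ is independent of $\mathcal G_j$. It satisfies $\mathbb EM\le C2^{j\beta}$, $\mathbb E[1/M]\le C2^{-j\beta}$ and $M\le\bar\xi(2^{j+1})\le\bar\xi(2^j)+M$. Hence $\mathbb E[U_{j+1}\mid\mathcal G_j]\le\theta U_j+C$, where $\theta=2^{-(\beta\wedge(1-\beta))}$. By iteration, $\sup_j\mathbb EU_j<\infty$, and there is $C_*$ such that
$$\mathbb E[U_{j+n}\mid\mathcal G_j]\le\theta U_j+C_*\qquad\text{for all }n\ge1 .$$
Choose $A=1\vee\frac{2C_*}{1-\theta}$, and write $L=2^n$.

Let $E_j$ be the event that some $g\in B(2\rho)\setminus B(\rho)$ has $\xi(g)\in[Kb,2Kb]$, while $\xi\le Ab$ on the rest of $B(L\rho)\setminus B(\rho)$. This event is independent of $\mathcal G_j$. Since $b^\alpha=\rho^d$, its probability is at least some $p>0$ for all large $j$. On the event $G_j=E_j\cap\{U_j\le A\}\in\mathcal G_{j+n}$ there is a gate at scale $2^j$.

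Put $D=2A/p$. Then
$$\mathbb E\big[(U_{j+n}+D)\mathbf 1_{G_j^c}\mid\mathcal G_j\big]\le\begin{cases}\frac{1+\theta}2U_j+D&\text{if }U_j>A,\\[2pt] A+(1-p)D=(1-\frac p2)D&\text{if }U_j\le A.\end{cases}$$
In both cases this is at most $\theta_1(U_j+D)$ for a constant $\theta_1<1$. So the probability that none of $G_j,G_{j+n},\dots,G_{j+(i-1)n}$ occurs is at most $C\theta_1^i$. If $C_1$ is large, the stated range of scales therefore lacks a gate with probability at most $k^{-2}$ for large $k$. The Borel–Cantelli lemma completes the proof. $\square$

### 3.2. Fixing parameters

From now on, statements hold for almost every $\xi$ and all $k\ge k_0(\xi)$. Fix $\gamma$ with $\beta\vee(1-\beta)<\gamma<1$. Let $g$ be the gate at the largest scale $\rho$ provided by Lemma 3.2, and let $b=\rho^\beta$. Put

- $R=2^k$, $a=R^\beta$ and $Q=R^{2d+3}$;
- $t_0=30A\rho b^{-1}\log b$ and $t_1=R^{1-\beta}k^{-2}$;
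- $\Pi=\{y\in B(R):\xi(y)\ge\xi(g)\}$ and $\Pi^+=\{y\in B(R):\xi(y)\ge ak^{-C_1}\}$.

Using $(q+1)(1-\beta)=1$, Lemma 3.1 and (3.1), we find
$$\begin{gathered}t_0\le t_1k^{-3},\qquad\bar\xi(R)\le ak,\qquad akt_1=R/k,\\ \xi(g)/4\ge b\ge ak^{-C_1},\qquad\lambda(g)t_0/4\ge K\rho\log b,\qquad h(g)\le\tfrac7{30}t_0 .\end{gathered}\tag{3.2}$$

**Lemma 3.3.** *Let $C_2=\alpha C_1+2$. Then $\#\Pi^+\le k^{C_2}$, and distinct $x,y\in\Pi^+$ satisfy*
$$|x-y|\ge3R^\gamma\qquad\text{and}\qquad|\xi(x)-\xi(y)|\ge4d .$$

*Proof.* We have $\mathbb E\#\Pi^+\le Ck^{\alpha C_1}$. The expected number of pairs violating one of the two inequalities is at most $Ck^{2\alpha C_1}(R^{(\gamma-1)d}+k^{C_1}/a)$. Now use Markov's inequality and Borel–Cantelli. $\square$

In particular, Lemma 2.2 applies whenever $y\in\Pi$, $x\in B(R)\setminus\{y\}$ and $\xi(x)\le\xi(y)$. So $\xi$ and $\lambda$ order $\Pi$ in the same way.

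### 3.3. Starting the lilypads from a gate

For $y\in\Pi$, let $\tau(y)$ be the least passage time of a chain in $B(R)$ from $g$ to $y$ along which $\xi$ is strictly increasing. Thus $\tau(g)=0$. Define
$$\ell_y(s)=\lambda(y)(s-\tau(y)),\qquad\ell(s)=\max_{y\in\Pi}\ell_y(s),$$
$$\tilde m(z,s)=\max_{y\in\Pi}\{\ell_y(s)-c(y,z)\},\qquad\tilde h(z)=\min_{y\in\Pi}\{\tau(y)+w(y,z)\}.$$
The function $\tilde m(z,\cdot)$ has slopes in $[\lambda(g),ak]$ and vanishes at $\tilde h(z)$.

**Lemma 3.4.**

(i) *If $z\notin B(L\rho)$, then $w(g,z)\ge\tilde h(z)\ge t_0$. If $z\in B(L\rho)$, then $\tilde h(z)\le Ct_0$. If $\tilde h(z)\le t_1$, then $z\in B(R)$.*

(ii) *For all $z$ and all $t\in[t_0,t_1]$,*
$$m(z,t)=\tilde m(z,t-h(g))_+ .$$
*Consequently, for such $t$, we have $h(z)<t$ if and only if $h(g)+\tilde h(z)<t$.*

*Proof.* (i) For $z\notin B(L\rho)$, (2.2) gives $w(g,z)\ge(L-2)\rho\log b/(4Kb)\ge t_0$. Since $\Pi\cap B(L\rho)=\{g\}$, every chain that competes for $\tilde h(z)$ begins with such a step. The second claim follows from $\tilde h(z)\le w(g,z)$ and (2.2). For the third, steps that start in $B(R)$ have speed at most $ak$, so $|z|\le2\rho+R/k$.

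(ii) The inequality "$\ge$" holds because $h(y)\le h(g)+\tau(y)$. For the converse, note that $m(z,t)$ is the supremum of $\lambda(y_n)(t-\Sigma)_+$ over all chains $0=y_0,\dots,y_n,y_{n+1}=z$, where $\Sigma$ is the passage time.

Take a chain with $\Sigma<t$. It stays in $B(R)$, since $akt_1<R$. Let $i\le n$ be the first index with $y_i\notin B(L\rho)\setminus\{g\}$, or put $i=n+1$ if there is none. Let $\Sigma_i$ be the passage time up to $y_i$. By (2.2),
$$\Sigma_i\ge\frac{|y_i|\log b}{2Ab}\qquad\text{and}\qquad w(g,y_i)\le\frac{3(|y_i|+2\rho)\log b}{Kb}\le\frac{\Sigma_i+t_0}4 .$$
Therefore
$$h(g)+w(g,y_i)\le t_0/2+\Sigma_i/4.\tag{3.3}$$

If $i=n+1$, then (3.3) gives $\tilde m(z,t-h(g))\ge\lambda(g)t/4\ge Abt\ge\lambda(y_n)t$, as required.

Suppose that $i\le n$. We claim that $h(g)+w(g,y_i)\le\Sigma_i$. This is clear if $y_i=g$. Otherwise $|y_i|>L\rho$, so $\Sigma_i\ge t_0$ and (3.3) applies. Hence the chain $g,y_i,\dots,y_n,z$ has passage time at most $\Sigma-h(g)$.

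Now repeatedly delete the first interior site whose potential does not exceed that of its predecessor. By Lemma 2.2, this neither increases the passage time nor decreases the value of $\lambda$ at the site preceding $z$. We end with an increasing chain in $\Pi$ followed by $z$. Thus $\lambda(y_n)(t-\Sigma)\le\tilde m(z,t-h(g))$.

The last assertion follows because $m(z,t)>0$ if and only if $h(z)<t$. $\square$

## 4. Upper bounds

We call an event depending on $k$ *likely* if its $P^\xi$-probability is at least $1-C/R$. By Borel–Cantelli, a likely event almost surely occurs for all large $k$. By (2.3), it is likely that no particle leaves $B(R)$ by time $t_1$.

### 4.1. The population after the gate

The time at which the gate begins to breed is measured by the stopping time
$$\sigma=\inf\Big\{t:\sum_xN(x,t)\varphi_g(x)\ge Q\Big\}.$$
Since $\varphi_g\le1$, the sum is at most $Q+1$ at time $\sigma$. We will see in Lemma 5.2 that $\sigma\le t_0/4$ is likely.

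For $x\in B(A'\rho)$, Lemma 2.1 gives $c(g,x)\le2A'\rho\log b$. So by (3.2),
$$\lambda(g)t_0/4-c(g,x)\ge2A'\rho\log b\qquad\text{for }x\in B(A'\rho).\tag{4.1}$$

**Lemma 4.1.** *The following event is likely. No particle leaves $B(L\rho)$ by time $t_0$. Moreover, if $\sigma\le t_0/4$, then $N(\cdot,\sigma)$ is supported in $B(A'\rho)$ and*
$$N(x,t_0)\le R^{3d+5}e^{\lambda(g)(t_0-\sigma)}\varphi_g(x)\qquad\text{for all }x.\tag{4.2}$$

*Proof.* By (2.3), a particle leaves $B(L\rho)$ by time $t_0$ with probability at most $b^{60KA\rho-L\rho/2}\le1/R$.

Call a particle alive at time $t$ *new* if $t\ge\sigma$ and its ancestral line visits $g$ during $[\sigma,t]$. Otherwise call it *old*. Let $W(t)$ be the sum of $b^{|x|}$ over the positions $x$ of the old particles.

While all particles are in $B(L\rho)$, jumps and branching away from $g$ contribute at most $(A+2d)bW$ to the drift of $W$. Old particles branch at $g$ only before $\sigma$, when $N(g,t)<Q$. This contributes at most $J=Q\xi(g)b^{2\rho}$. Hence
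$$e^{-(A+2d)bt}(W(t)+J),$$
stopped when a particle first leaves $B(L\rho)$, is a nonnegative supermartingale. It starts from $1+J\le b^{3\rho}/R$. By the maximal inequality, it is likely that
$$W(t)\le b^{3\rho}e^{(A+2d)bt_0}=b^{A'\rho}\qquad\text{for all }t\le t_0 .$$

On this event the old particles stay in $B(A'\rho)$ up to time $t_0$, and there are at most $b^{A'\rho}$ of them. At time $\sigma$ every particle is old or at $g$, which proves the claim about the support. If $\sigma\le t_0/4$, then by (4.1) the number of old particles at $x$ at time $t_0$ is at most $e^{\lambda(g)(t_0-\sigma)}\varphi_g(x)$.

It remains to count the new particles at $x$ at time $t_0$ whose lines have stayed in $B(L\rho)$. On this ball $\xi=\xi_g$. So by Lemma 2.3, their expected number given $\mathcal F_\sigma$ is at most $(Q+1)e^{\lambda(g)(t_0-\sigma)}\varphi_g(x)$. Apply Markov's inequality with a factor $R^{d+1}$ and sum over $x\in B(L\rho)$. $\square$

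### 4.2. Smaller peaks give little help

The function $\varphi_y$ ignores the full height of the peaks between $\xi(y)/4$ and $\xi(y)$. We now bound their effect. Put $\Lambda=k^{C_2+1}$, so that $e^\Lambda$ eventually exceeds every fixed power of $R$. For $y\in\Pi$, let $p^y_s$ be the mean kernel of the system with rates $\xi$, killed outside
$$D_y=\{x\in B(R):\xi(x)\le\xi(y)\}.$$

**Lemma 4.2.** *For $y\in\Pi$, $s\le R$ and all $z$,*
$$\sum_x\varphi_y(x)p^y_s(x,z)\le e^{\Lambda+\lambda(y)s}\varphi_y(z).$$

*Proof.* Write $\lambda=\lambda(y)$, and let
$$F=\{x\in D_y\setminus\{y\}:\xi(x)>\xi(y)/4\}\subset\Pi^+ .$$
Let $\hat\xi$ equal $\xi$ on $F$ and $\xi_y$ elsewhere. Then $\hat\xi=\xi$ on $D_y$. By Lemma 3.3, $\hat\xi\le\lambda-2d$ away from $y$. For $\xi_y\le\zeta\le\hat\xi$ put
$$\psi_\zeta(z)=E_z\Big[\exp\int_0^{H^*(y)}(\zeta(X)-\lambda)\Big].$$

Suppose that $\zeta\le\zeta'$ are two such potentials which differ only at $x\in F$. Duhamel's formula and the strong Markov property give
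$$\psi_{\zeta'}(z)-\psi_\zeta(z)=(\zeta'(x)-\zeta(x))\,G\,E_z\big[e^{\int_0^{H^*(x)}(\zeta(X)-\lambda)};H^*(x)<H^*(y)\big]\psi_\zeta(x),$$
where
$$G=E_x\int_0^{H^*(y)}\mathbf 1_{\{X(u)=x\}}e^{\int_0^u(\zeta'(X)-\lambda)}du\le\frac1{2d}.$$
The product of the last two factors in the first display is at most $\psi_\zeta(z)$. Hence $\psi_{\zeta'}\le(1+\xi(y))\psi_\zeta\le R\psi_\zeta$. Raising the potential one site at a time, we see that $\psi=\psi_{\hat\xi}$ satisfies
$$\varphi_y\le\psi\le R^{\#F}\varphi_y .$$

For $x\sim y$, only paths that visit $F$ contribute to $\psi(x)-\varphi_y(x)$. They make at least $R^\gamma$ jumps, and each jump costs a factor of at most $1/2$. So $\psi(x)-\varphi_y(x)\le2^{-R^\gamma}$. It follows that $(\Delta+\hat\xi)\psi\le(\lambda+1/R)\psi$ at $y$, while $(\Delta+\hat\xi)\psi=\lambda\psi$ elsewhere.

Thus $e^{s(\Delta+\hat\xi)}\psi\le e^{\lambda s+1}\psi$ for $s\le R$. The kernel of this semigroup is symmetric and dominates $p^y_s$. Since $eR^{\#F}\le e^\Lambda$, the lemma follows. $\square$

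### 4.3. There are not too many particles

Put $\delta=2\Lambda/\lambda(g)$, $C_3=C_1+2C_2+2$ and $\varepsilon_k=k^{C_3}/a$. Then $(\#\Pi+1)\delta\le\varepsilon_k$.

**Proposition 4.3.** *It is likely that, if $\sigma\le t_0/4$, then*
$$N(z,t)\le\exp\tilde m(z,t-\sigma+\varepsilon_k)\qquad\text{for all }z\text{ and all }t\in[t_0,t_1].\tag{4.3}$$

*Proof.* Condition on $\mathcal F_{t_0}$, and assume that $\sigma\le t_0/4$ and that the event of Lemma 4.1 holds. Let $n(y)$ be the rank of $y\in\Pi$ in increasing order of potential, so that $n(g)=1$. Set
$$s_y=\sigma+\tau(y)-n(y)\delta .$$

We modify the system after time $t_0$ as follows. All particles start with type $g$, and types are inherited. When a particle of type $y$ jumps to a site $z\in B(R)$ with $\xi(z)>\xi(y)$, it is killed if the time is less than $s_z$, and otherwise it takes type $z$. Particles that leave $B(R)$ are killed. Thus particles of type $y$ live in $D_y$.

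Let $u_y(x,t)$ be the mean number of particles of type $y$ at $x$ at time $t$. We claim that
$$u_y(x,t)\le e^{\Lambda+\lambda(y)(t-s_y)}\varphi_y(x)\qquad\text{for }t\in[t_0,t_1].\tag{4.4}$$
For $y=g$ this follows from (4.2) and Lemma 4.2.

Suppose that (4.4) holds for all $y$ of lower rank than $z$. For such $y$ we have $s_y+w(y,z)\ge s_z+\delta$. By Lemma 2.1(i), the mean rate at which particles of type $y$ jump to $z$ at time $s$ is
$$\sum_{x\sim z}u_y(x,s)\le Re^{\Lambda+\lambda(y)(s-s_y-w(y,z))}\le Re^{-\Lambda}e^{\lambda(y)(s-s_z)}.\tag{4.5}$$
Only arrivals with $s\ge s_z$ survive, and for these we may replace $\lambda(y)$ by the larger number $\lambda(z)$. Integrating against $p^z_{t-s}(z,x)$ and using Lemma 4.2 gives
$$u_z(x,t)\le\#\Pi\,R^2e^{\lambda(z)(t-s_z)}\varphi_z(x).$$
This proves (4.4) by induction.

By (4.5), the expected number of particles killed inside $B(R)$ by time $t_1$ is at most $(\#\Pi)^2R^2e^{-\Lambda}$. So it is likely that the modified and the original systems agree up to time $t_1$.

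By (4.4), the modified particle number $\hat N(z,t)$ has mean at most
$$\bar u(z,t)=\#\Pi\,e^\Lambda\exp\tilde m(z,t-\sigma+\#\Pi\,\delta).$$
Each particle leaves $z$ at rate $2d$, so $e^{2dt}\hat N(z,t)$ is a submartingale. Cover $[t_0,t_1]$ by at most $R^2$ intervals of length at most $1/R$. On each of them $\bar u(z,\cdot)$ varies by a factor of at most $e$. By Doob's inequality and a union bound, it is likely that $\hat N\le R^{d+3}\bar u$ throughout $B(R)\times[t_0,t_1]$. Since $R^{d+3}\#\Pi\,e^\Lambda\le e^{\lambda(g)\delta}$, this gives (4.3). $\square$

## 5. Lower bounds

### 5.1. Growth from one peak

**Lemma 5.1.** *Let $y\in B(R)$ with $\xi(y)\ge\kappa$. Start the system from a finite configuration $\eta$ with $Z=\sum_x\eta(x)\varphi_y(x)\ge Q$. With probability at least $1-CR^{-d-1}$,*
$$N(z,s)\ge Qe^{\lambda(y)s-c(y,z)-5}$$
*for all $z\in B(R)$ and $s\le R$ such that*
$$\lambda(y)s\ge5+\max\big\{c(y,x):x\in\{z\}\cup\operatorname{supp}\eta\big\}.$$

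*Proof.* Since $\xi\ge\xi_y$, the system dominates the one with rates $\xi_y$. Fix $z$ and a time $s'\in R^{-1}\mathbb Z\cap[0,R]$ such that $\lambda(y)s'$ is at least the maximum in the statement. Put $\mu=e^{\lambda(y)s'}\varphi_y(z)\ge1$.

Sum the independent variables $N^*(z,s')$ over the initial particles. By Lemma 2.3, the sum has mean at least $Z\mu/8$ and variance at most $25Z\mu^2$. By Chebyshev's inequality, $N(z,s')\ge Q\mu/16$ except with probability $C/Q$.

Follow one line of descent from each of these particles. Each line stays at $z$ for a further time $1/R$ with probability $e^{-2d/R}\ge3/4$. By Chebyshev's inequality again, at least half of them do so, except with probability $C/Q$.

Take a union bound over the at most $CR^{d+2}$ pairs $(z,s')$. Given $s$, use the last grid point $s'\le s$. The result follows because $\lambda(y)/R\le1$ and $32e\le e^5$. $\square$

### 5.2. Particles do not arrive too late

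Let $H'(y)=\inf\{t:N(y,t)\ge Q\}$. We apply Lemma 5.1 and the strong Markov property in two ways:

- at time $H'(y)$, to the particles at $y$, for every $y\in B(R)$ with $\xi(y)\ge\kappa$;
- at time $\sigma$, to the whole population, with $y=g$.

It is likely that all these applications succeed, and we assume this for the rest of the section. For $y$ as above and $z\in B(R)$, (2.2) gives $w(y,z)\le R/2$, and hence
$$H'(z)\le H'(y)+w(y,z)+5/\lambda(y).\tag{5.1}$$

**Lemma 5.2.** *It is likely that $\sigma\le t_0/4$ and that*
$$H'(y)\le\sigma+\tau(y)+5(\#\Pi-1)/\lambda(g)\qquad\text{for all }y\in\Pi\setminus\{g\}.$$

*Proof.* Let $i$ be the first index with $\xi(x_i)\ge\kappa$. It does not depend on $k$, so by (1.1) it is likely that $H'(x_i)\le5\log^4R$. Apply (5.1) along the chain $x_i,\dots,x_j,g$, where $\rho=2^j$. By (3.1) its passage time is at most $\frac7{30}t_0$. Hence
$$\sigma\le H'(g)\le5\log^4R+\tfrac7{30}t_0+k\le t_0/4 .$$

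By Lemma 4.1 and (4.1), the condition in Lemma 5.1 on the support of $N(\cdot,\sigma)$ holds for all $s\ge t_0/4$. Therefore
$$N(z,\sigma+s)\ge Qe^{\lambda(g)s-c(g,z)-5}\tag{5.2}$$
whenever $z\in B(R)$, $s\in[t_0/4,R]$ and the exponent is nonnegative.

For $y\in\Pi\setminus\{g\}$ we have $w(g,y)\ge t_0$, so (5.2) gives $H'(y)\le\sigma+w(g,y)+5/\lambda(g)$. Use this for the first step of a chain that attains $\tau(y)$, and use (5.1) for the remaining steps. $\square$

### 5.3. There are not too few particles

**Proposition 5.3.** *It is likely that, for all $z$ and all $t\in[t_0,t_1]$,*
$$N(z,t)\ge\exp\tilde m(z,t-\sigma-\varepsilon_k)\qquad\text{whenever the exponent is nonnegative.}\tag{5.3}$$

*Proof.* If the exponent is nonnegative, then $\tilde h(z)\le t_1$ and so $z\in B(R)$. Let $y\in\Pi$ attain the maximum in $\tilde m$. Put $s=t-\sigma\ge t_0/4$ if $y=g$, and $s=t-H'(y)$ otherwise. By Lemma 5.2 and the inequality $5\#\Pi/\lambda(g)\le\varepsilon_k$,
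$$\lambda(y)s-c(y,z)-5\ge\tilde m(z,t-\sigma-\varepsilon_k)\ge0 .$$
The claim now follows from (5.2) if $y=g$, and from Lemma 5.1 at time $H'(y)$ otherwise. $\square$

## 6. Proofs of Theorems 1.1, 1.2 and 1.3

Almost surely, all the likely events above occur for all large $k$. In particular,
$$\tilde m(z,t-\sigma-\varepsilon_k)_+\le\log_+N(z,t)\le\tilde m(z,t-\sigma+\varepsilon_k)_+\qquad\text{for }t\in[t_0,t_1].\tag{6.1}$$
Given a large time $t$, we choose $k$ with $t\in[t_1/8,t_1/2]$. Then $k\asymp\log t$ and $a\ge t^q$.

*Proof of Theorem 1.1.* Suppose that $z\notin B(L\rho)$ and $\tilde h(z)\le t_1/2$. By Lemma 4.1, $z$ is not hit by time $t_0$. By (4.3), it is then not hit before $\sigma+\tilde h(z)-\varepsilon_k$. By (5.3), it is occupied at time $\sigma+\tilde h(z)+\varepsilon_k\in[t_0,t_1]$. Hence
$$|H(z)-\sigma-\tilde h(z)|\le\varepsilon_k.\tag{6.2}$$

Consider the annulus
$$\mathcal A_k=\{z:Rk^{-5(q+1)}\le|z|\le Rk^{-4(q+1)}\}.$$
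It is disjoint from $B(L\rho)$. On it, (3.1) and Lemma 3.1 give $h\le CR^{1-\beta}k^{-3}\log k\le t_1/2$. So $h=h(g)+\tilde h$ on $\mathcal A_k$, by Lemma 3.4. With $\Theta_k=\sigma-h(g)$, (6.2) becomes
$$|H(z)-h(z)-\Theta_k|\le\varepsilon_k\qquad\text{for }z\in\mathcal A_k .$$

Consecutive annuli intersect, so $|\Theta_{k+1}-\Theta_k|\le\varepsilon_k+\varepsilon_{k+1}$. Thus $\Theta_k$ converges to a limit $\Theta$, and $|\Theta_k-\Theta|\le C\varepsilon_k$. The annuli cover all but finitely many sites, which proves the estimate for $H$.

By Lemma 3.4(ii), $m(z,t-\Theta)=\tilde m(z,t-\sigma+\Theta_k-\Theta)_+$. The slopes of $\tilde m$ are at most $ak$, so (6.1) gives
$$|\log_+N(z,t)-m(z,t-\Theta)|\le Cak\varepsilon_k=Ck^{C_3+1}.$$

Finally, let $e_1$ be the time of the first jump or split. Under $P^\xi$ it is exponentially distributed and independent of $(H(z)-e_1)_{z\ne0}$. It is therefore independent of $\Theta-e_1$, so $\Theta$ has a density. $\square$

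*Proof of Theorem 1.2.* By (4.3) and (5.3), both versions of $S(t)$ satisfy
$$\{\tilde h\le t-\sigma-\varepsilon_k\}\subset S(t)\subset\{\tilde h\le t-\sigma+\varepsilon_k\}.$$
Here we also use that sites hit by time $t_0$ lie in $B(L\rho)$, where $\tilde h\le Ct_0$. By Lemma 3.4(ii),
$$\{h\le t-\Theta\}=\{\tilde h\le t-\sigma+\Theta_k-\Theta\}.$$

If $z\ne g$, the minimum defining $\tilde h(z)$ is attained at some $y\ne z$. Indeed, if it is attained at $z$, it is also attained at the predecessor of $z$ in an optimal chain. By Lemma 2.1(iii), $z$ thus has a neighbour at which $\tilde h$ is smaller by at least $1/(ak)$. Consequently
$$d_H(\{\tilde h\le s\},\{\tilde h\le s'\})\le ak|s-s'|+1\qquad\text{for }s,s'\ge0,$$
and the theorem follows. $\square$

For Theorem 1.3 we first show that three peaks never compete for the lead. The times $\tau(y)$ depend on the environment in a complicated way. However, our truncation makes every lilypad insensitive to the heights of higher peaks, and this is enough.

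**Lemma 6.1.** *Almost surely, for all large $k$ and all $s\in[t_0,t_1]$, at most two sites $y\in\Pi$ satisfy $\ell_y(s)\ge\ell(s)-R^\gamma$.*

*Proof.* Suppose that $y_1,y_2,y_3$ are three such sites, in increasing order of potential. By (3.2), $\ell_{y_i}(s)\ge\lambda(g)t_0-R^\gamma\ge\rho$. Round $s$ up to a multiple $s'\le2t_1$ of $R^\gamma/(ak)$. There are at most $R^{1-\gamma}$ possible values of $s'$. With $u=R^{1-\beta}k^{-C_1-1}$, we obtain
$$\begin{gathered}ak^{-C_1}\le\xi(g)\le\xi(y_1)<\xi(y_2)<\xi(y_3),\\ |\ell_{y_i}(s')-\ell_{y_1}(s')|\le2R^\gamma\quad\text{and}\quad s'-\tau(y_i)\ge u\qquad(i=2,3).\end{gathered}\tag{6.3}$$

We bound the probability of (6.3) for fixed $s'$ and fixed sites $g,y_1,y_2,y_3\in B(R)$. Here $\tau$ and $\ell_y$ are defined from $g$ as before, whether or not $g$ is a gate. Condition on the potential outside $\{y_2,y_3\}$, and write $v_i=\xi(y_i)$.

If $\kappa\le\xi(x)<\xi(y)$, then $\xi_x(y)=\xi(x)/4$ whatever the value of $\xi(y)$. As long as the order in (6.3) is respected, this has three consequences:

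- $\ell_{y_1}$ does not depend on $(v_2,v_3)$;
- $\ell_{y_2}$ and $\tau(y_2)$ do not depend on $v_3$;
- $\tau(y_i)$ is nonincreasing in $v_i$, because raising $v_i$ preserves every increasing chain to $y_i$ together with its passage time.

Recall that $\lambda(y_i)\in[v_i-2d,v_i]$. If $s'-\tau(y_i)\ge u$, then raising $v_i$ by $x>2d$ therefore raises $\ell_{y_i}(s')$ by at least $(x-2d)u$. So (6.3) confines $v_2$ to an interval of length
$$2d+4R^\gamma/u\le CaR^{\gamma-1}k^{C_1+1},$$
where we used $\gamma>1-\beta$. Given $v_2$, it confines $v_3$ to an interval of the same length.

Above $ak^{-C_1}$, the density of the potential is at most $k^Ca^{-1}R^{-d}$. The conditional probability of (6.3) is thus at most $k^CR^{-2d}R^{2(\gamma-1)}$, and it vanishes unless $g,y_1\in\Pi^+$. Since $\mathbb E[(\#\Pi^+)^2]\le k^C$, summing over the four sites and over $s'$ gives at most $k^CR^{\gamma-1}$. This is summable in $k$. $\square$

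Let $N_1(t)$, $N_2(t)$ and $N_3(t)$ count the particles in $\Pi$, $\Pi^+\setminus\Pi$ and $B(R)\setminus\Pi^+$, respectively. Put $M(t)=e^{\ell(t-\sigma)}$ and $\Lambda'=k^{C_3+2}$, and let
$$\mathcal L(t)=\{y\in\Pi:\ell_y(t-\sigma)\ge\ell(t-\sigma)-R^\gamma/2\}.$$
By Lemmas 2.1 and 3.3, distinct sites $x,y\in\Pi^+$ have $c(y,x)\ge3R^\gamma$. So (4.3) and (5.3) give, for $t\in[t_0,t_1]$,
$$e^{-\Lambda'}M(t)\le N_1(t)\le N(t)\le e^{\Lambda'}M(t),\qquad\sum_{x\in\Pi^+\setminus\mathcal L(t)}N(x,t)\le\frac{N_1(t)}R.\tag{6.4}$$
The error in (6.1) is too large to distinguish a peak from its neighbours, so $N_3$ needs a separate argument.

**Lemma 6.2.** *It is likely that $N_3(t)\le\big(8d/\xi(g)+1/R\big)N_1(t)$ for all $t\in[t_1/8,t_1/2]$.*

*Proof.* Condition on $\mathcal F_{t_0}$, with $\sigma\le t_0/4$. Write $v=\xi(g)$ and
$$F=N_3-\frac{8d}vN_1 .$$
Let $\sigma'$ be the first time $t\ge t_0$ at which a particle is outside $B(R)$, or $N(t)>e^{\Lambda'}M(t)$, or $N_2(t)>N_1(t)$. By (6.4), it is likely that $\sigma'\ge t_1$.

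Before $\sigma'$, the drift of $N_3$ is at most $\frac v4N_3+4dN_1$, and the drift of $N_1$ is at least $\frac{3v}4N_1$. So the drift of $F$ is at most
$$\tfrac v4N_3-2dN_1=\tfrac v4F .$$

Let $r=10\Lambda'/v$ and $u\in r\mathbb Z\cap[t_0,t_1-2r]$. For $t\in[u,u+2r]$ with $t<\sigma'$ we obtain
$$e^{-v(t-u)/4}F(t)\le F(u)+\mathcal M(t),$$
where $\mathcal M$ is a martingale that starts from $0$ at time $u$ and is stopped at $\sigma'$. Its jumps have size at most $2$. They occur at rate at most $Re^{\Lambda'}M(u+2r)\le e^{k^C}M(u)$. By Doob's inequality, $\mathcal M$ exceeds $M(u)$ with probability at most $e^{k^C}/M(u)\le e^{k^C-\rho}$. There are at most $R$ values of $u$, so it is likely that this happens for none of them.

Given $t$, choose $u$ with $t-u\in[r,2r]$. Since $M(t)\ge M(u)e^{3v(t-u)/4}$, (6.4) gives
$$F(t)\le2e^{\Lambda'}M(u)e^{v(t-u)/4}\le2e^{\Lambda'-vr/2}M(t)\le2e^{-3\Lambda'}N_1(t)\le\frac{N_1(t)}R.\qquad\square$$

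*Proof of Theorem 1.3.* By (6.4) and Lemma 6.2, the proportion of particles outside $\mathcal L(t)$ is at most $Ck^{C_1}/a\le t^{-q}\log^Ct$. We now show that $\mathcal L(t)\subset\mathcal C(t)$.

Put $s=t-h(g)$, and call $y\in\Pi$ a *leader* if $\ell_y(s)\ge\ell(s)-R^\gamma$. By Lemma 6.1 there are at most two leaders. Since $\Theta_k$ converges and $\gamma>\beta$, we eventually have $ak|\Theta_k|\le R^\gamma/2$. So every element of $\mathcal L(t)$ is a leader.

Recall that $m(\cdot,t)=\tilde m(\cdot,s)_+$. At a leader $y$ and at its neighbours, every other site of $\Pi$ contributes at most $\ell(s)-3R^\gamma+1<\ell_y(s)$ to $\tilde m$. So $y$ is a summit of height $\ell_y(s)>0$. Conversely, Lemma 2.1(iii) shows that every summit is a site $y\in\Pi$ of height $\ell_y(s)$. The leaders are therefore the highest summits, and they belong to $\mathcal C(t)$.

This proves the first claim, and it shows that the lower limit in the second claim is at least $1/2$. Suppose that it were larger. One transition changes each proportion by $O(1/N(t))$, so the site holding the majority would eventually be constant. But this site lies in $\Pi$ for all large $k$, which is impossible because $\xi(g)\to\infty$. $\square$

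## 7. Comparing the two lilypad models

Let $h^0(z)$ be the infimum of $\sum_i|y_i-y_{i-1}|/\xi(y_{i-1})$ over chains from $0$ to $z$, so that $h^T=(q\log T)h^0$. We need an almost sure bound on
$$\Xi(s)=\sup\{\xi(y):h^0(y)<s\}.$$

**Lemma 7.1.** *For each $\varepsilon>0$, almost surely $\Xi(s)\le s^q(\log s)^{1/\alpha+\varepsilon}$ for all large $s$.*

*Proof.* Fix $s\ge1$ and put $\pi_j=\mathbb P(\Xi(s)>2^js^q)$. If $h^0(y)<s$, then $|y|\le s\Xi(s)$. Hence $\mathbb P(h^0(y)<s)\le\pi_i$ whenever $|y|>2^is^{q+1}$.

If $\Xi(s)>2^js^q$, some chain of cost less than $s$ reaches a site with potential above $2^js^q$. The first such site $y$ on the chain satisfies $|y|\le2^js^{q+1}$ and $h^0(y)<s$. Moreover $h^0(y)$ is independent of $\xi(y)$, because a chain may be cut at its first visit to $y$. Since $q\alpha=(q+1)d$, it follows that
$$\pi_j\le(2^js^q)^{-\alpha}\sum_{|y|\le2^js^{q+1}}\mathbb P(h^0(y)<s)\le C2^{-j\alpha}I_j,\qquad I_j=1+\sum_{0\le i<j}2^{id}\pi_i .$$
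Thus $I_{j+1}\le(1+C2^{-j(\alpha-d)})I_j$. So $I_j$ is bounded, and $\pi_j\le C2^{-j\alpha}$ uniformly in $s$. Apply Borel–Cantelli along $s=2^n$ and use the monotonicity of $\Xi$. $\square$

*Proof of Theorem 1.4.* In this proof, implied constants may depend on $t_\infty$ and $R_0$. Let $k$ be minimal with $t_1\ge T\log T$, and put $\delta_T=\log\log T/\log T$. Then $t_0=O(T/\log^2T)$, and $\log\xi(y)=q\log T+O(\log\log T)$ for all $y\in\Pi$.

Call a chain $g=y_0,\dots,y_n,z$ *admissible* if $y_0,\dots,y_n$ lie in $\Pi$ and have increasing potential. By Lemma 2.1(ii), its passage times $\Sigma$ for $w$ and $\Sigma^T$ for $w^T$ satisfy
$$\Sigma=(1+O(\delta_T))\Sigma^T.\tag{7.1}$$
Taking extrema over admissible chains, we have $\tilde m(z,s)=\max\lambda(y_n)(s-\Sigma)$ and $\tilde h(z)=\min\Sigma$. Define likewise
$$\tilde m^T(z,s)=\max\xi(y_n)(s-\Sigma^T),\qquad\tilde h^T(z)=\min\Sigma^T .$$

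By (3.1) and the definition of a gate, $h^T(g)$ and $w^T(g,0)$ are at most $Ct_0$. A chain from $0$ whose $w^T$-passage time is less than $t_1$ stays in $B(R)$. Put $g$ in front of it and delete the interior sites that are not records of $\xi$. The result is admissible, and by the triangle inequality the deletions do not increase the passage time. Hence, for $t\le t_1$,
$$\tilde m^T(z,t-Ct_0)_+\le m^T(z,t)\le\tilde m^T(z,t+Ct_0)_+ ,\tag{7.2}$$
and $|h^T(z)-\tilde h^T(z)|\le Ct_0$ whenever $h^T(z)<t_1$.

*Numbers of particles.* Put $\Xi=\Xi(2t_\infty T/(q\log T))$, and note that $\Xi\ge\xi(g)$. Let $t\in[t_0,t_\infty T]$. Consider an admissible chain that contributes a positive amount to one of the four bounds in (6.1) and (7.2). By (7.1), it has $\Sigma^T\le(1+o(1))t_\infty T$. So $h^T(y_n)<2t_\infty T$, and therefore $\xi(y_n)\le\Xi$.

Since $|\lambda(y_n)-\xi(y_n)|\le2d$, the contributions of this chain to the four bounds differ by $O(\Xi\delta_TT)$. Thus
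$$\sup_z|\log_+N(z,t)-m^T(z,t)|=O(\Xi\delta_TT).$$
The same estimate holds for $t\le t_0$. Indeed, then $m^T(z,t)\le\Xi t_0$, while $\log N(t)\le\log N(t_0)\le C\xi(g)t_0$ by (4.2). Lemma 7.1 now gives the first claim.

*Hitting times.* For $|z|\le R_0r(T)$, (3.1) and Lemma 3.1 give $h^T(z)=O(T\log\log T)$. By (7.1),
$$|\tilde h(z)-h^T(z)|=O(\delta_TT\log\log T),$$
and in particular $\tilde h(z)\le t_1/2$. It remains to note that $|H(z)-\tilde h(z)|\le Ct_0$. Outside $B(L\rho)$ this follows from (6.2). Inside $B(L\rho)$ both terms are at most $Ct_0$, by Lemma 3.4(i) and (5.3). $\square$

## Glossary of notation

| Notation | Description |
|---|---|
| $\beta$, $q$ | $d/\alpha$ and $d/(\alpha-d)$ |
| $\lambda(y)$, $\varphi_y$ | Principal eigenvalue and eigenfunction of $\Delta+\xi_y$ |
| $c(y,z)$, $w(y,z)$ | $-\log\varphi_y(z)$ and $c(y,z)/\lambda(y)$ |
| $h$, $m$ | Refined lilypad model |
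| $h^T$, $m^T$ | Lilypad model of [OR16], unrescaled |
| $R$, $a$, $Q$ | $2^k$, $R^\beta$ and $R^{2d+3}$ |
| $g$, $\rho$, $b$ | The gate, its scale, and $\rho^\beta$ |
| $[t_0,t_1]$ | Time window treated at step $k$ |
| $\Pi$, $\Pi^+$ | Sites of $B(R)$ with $\xi\ge\xi(g)$, respectively $\xi\ge ak^{-C_1}$ |
| $\tau$, $\ell_y$, $\tilde h$, $\tilde m$ | Lilypad quantities started from $g$ |
| $\sigma$ | Time at which the gate begins to breed |
| $\varepsilon_k$ | Time error at step $k$, equal to $k^{C_3}/a$ |
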